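# Bethe subalgebras of shifted Yangians: all types, maximality, and complete integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Bethe subalgebras $B_\mu(C)$ in the antidominantly shifted Yangian of every simple Lie algebra. We determine exactly for which $C$ the natural generators are algebraically independent, and exactly for which $C$ the subalgebra is maximal commutative. The two conditions coincide. This settles both parts of a conjecture of Frassek, Pestun and Tsymbaliuk: it is false as stated, and true after the notion of regularity is corrected. Under the same condition, the classical Bethe subalgebra gives a complete set of integrals on every generalized affine Grassmannian slice in $\mathcal W_\mu$.

## 1. Introduction

Let $G$ be a simple, simply connected complex group of rank $\ell$, with Lie algebra $\mathfrak g$, invariant form $(\,,)$ and Casimir tensor $\Omega$. Fix opposite Borel subgroups $B_\pm=HU_\pm$. Let $V_i$ be the fundamental representation with *lowest* weight $-\omega_i$. For an algebraic group $\Gamma$, let $\Gamma_1$ be the kernel of $\Gamma[[z^{-1}]]\to\Gamma$.

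Let $\mu$ be an antidominant coweight and $Y_\mu$ the shifted Yangian [BFN, FKPRW]. Put $L=Z_G(\mu)$ and $P_\pm=LB_\pm$, with unipotent radicals $N_\pm$.

The classical limit of $Y_\mu$ is the Poisson algebra of functions on
$$\mathcal W_\mu=G_1z^\mu G_1=(U_+)_1\,z^\mu H_1\,(U_-)_1 .$$
In statements about $\mathcal W_\mu$ we take coweights to be cocharacters of $H$, as in [KR]. For $C\in G$, the classical Bethe subalgebra $\overline B_\mu(C)\subset\mathcal O(\mathcal W_\mu)$ of [KR] is generated by the coefficients of
$$z^{\langle\omega_i,\mu\rangle}\operatorname{tr}_{V_i}(Cg(z))=\sum_{r\ge0}\tau_i^{(r)}z^{-r}.\tag{1}$$

### Previous results

* For $\mu=0$, Nazarov and Olshanski [NO] proved algebraic independence and maximality for $\mathfrak{gl}_n$ and $C$ with simple spectrum. In all types, Ilin and Rybnikov [IR] proved algebraic independence for regular $C$, and Ilin [I] proved maximality for regular semisimple $C$.
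* RTT presentations of $Y_\mu$ were found in the classical types in [FPT, FT]. Related $R$-matrices on modules were constructed in [HZ, COZZ].
* Frassek, Pestun and Tsymbaliuk defined $B_\mu(C)\subset Y_\mu(\mathfrak{gl}_n)$. They conjectured (see [KR, §1.1]) that for every regular $C\in GL_n$, **(A)** its natural generators are algebraically independent, and **(B)** it is maximal commutative.
* The main theorems of Krylov and Rybnikov [KR] give (A), and its classical analogue in all types, when $C$ is a regular element of $L$. They leave open (B), the case $C\notin L$, the definition of $B_\mu(C)$ for general $\mathfrak g$, and a question of Frassek, Pestun and Tsymbaliuk on complete integrability for regular $C\in H$ [KR, §1.3]. Particular cases of these integrable systems are studied in [FP, EP].

I know of no earlier result on (B) for noncentral $\mu$.

### New results

**Theorem 1.** *For each irreducible finite-dimensional module $W$ over the Yangian $Y=Y_0$, formula (8) below defines a matrix $\mathsf T_W(u)\in\operatorname{End}W\otimes Y_\mu[[u^{-1}]]$. These matrices satisfy the RTT relations, and their coefficients generate $Y_\mu$. For fixed $C\in G$, the coefficients of all the series $\operatorname{tr}_W(C\mathsf T_W(u))$ commute.*

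Let $W_i$ be a fundamental $Y$-module of lowest weight $-\omega_i$. Define $B_\mu(C)\subset Y_\mu$ to be the subalgebra generated by the coefficients of
$$\operatorname{tr}_{W_i}(C\mathsf T_{W_i}(u))=\sum_{r\ge0}\tau_i^{(r)}u^{-r}.\tag{2}$$
In both (1) and (2), $\tau_i^{(0)}$ is a scalar.

The group
$$E=\{(a,b)\in P_-\times P_+ : a\text{ and }b\text{ have the same image in }L\}$$
acts on $G$ by $C\mapsto bCa^{-1}$. Call $C$ **$\mu$-regular** if its stabilizer in $E$ has dimension $\ell$.

The stabilizer of $l\in L$ is $Z_L(l)$. So an element $n_+ln_-\in N_+LN_-$ is $\mu$-regular exactly when $l$ is regular in $L$. For $\mu=0$ we get ordinary regularity. For $\mu\neq0$ there are also $\mu$-regular elements outside $N_+LN_-$.

**Theorem 2.** *Let $C\in G$, and let $(\mathsf A,\mathsf B)$ be either $(Y_\mu,B_\mu(C))$ or $(\mathcal O(\mathcal W_\mu),\overline B_\mu(C))$. In the second case, commutation refers to the Poisson bracket. The following are equivalent.*

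(a) *$C$ is $\mu$-regular.*

(b) *The elements $\tau_i^{(r)}$, $1\le i\le\ell$, $r\ge1$, are algebraically independent.*

(c) *$\mathsf B$ is a maximal commutative subalgebra of $\mathsf A$.*

(d) *For each single $i$ and each $r_0\geq 1$, the centralizer of $\{\tau_i^{(r)}:r\ge r_0\}$ in $\mathsf A$ is $\mathsf B$.*

*When these conditions hold, $\mathsf A$ is a free $\mathsf B$-module.*

For $\mathfrak{gl}_n$, write $\mu=(d_1\le\dots\le d_n)$. Let $\psi_k(C)$ be the sum of the principal minors $\det C_{S,S}$ over the $k$-subsets $S$ that maximize $\sum_{j\in S}d_j$.

**Corollary 3.** *For $C\in GL_n$, each of the assertions (A) and (B) holds if and only if $d\psi_1,\dots,d\psi_n$ are linearly independent at $C$. In particular:*

1. *Both hold for every regular element of $L$, hence for every diagonal $C$ with distinct eigenvalues.*
2. *Both hold for all regular $C\in GL_n$ if $n\le2$ or $\mu$ is central.*
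3. *For every $n\ge3$ and every noncentral $\mu$, both fail for some regular $C\in GL_n$.*

For dominant $\lambda$, the slice $\overline{\mathcal W}{}^\lambda_\mu=\mathcal W_\mu\cap\overline{G[z]z^\lambda G[z]}$ has dimension $2\sum_i n_i$, where $n_i=\langle\omega_i,\lambda-\mu\rangle$ [BFN].

**Theorem 4.** *Let $C$ be $\mu$-regular. On $\overline{\mathcal W}{}^\lambda_\mu$, the functions $\tau_i^{(r)}$ with $1\le r\le n_i$ are algebraically independent, and those with $r>n_i$ vanish. Thus the image of $\overline B_\mu(C)$ is a polynomial ring in $\frac12\dim\overline{\mathcal W}{}^\lambda_\mu$ variables.*

Regular elements of $H$ are $\mu$-regular, so this answers the question in [KR, §1.3] affirmatively.

We use a filtration different from that of [KR]. Its pieces are finite-dimensional, and it degenerates $\mathcal W_\mu$ to a space of arcs in a fibre of the Vinberg monoid. Several ingredients adapt known ideas. Shifted Lax matrices are obtained as normalized limits in [FPT], and our matrix $Z_W$ is akin to the polynomial $R$-matrices of [HZ]. Proposition 5 is modelled on Kostant's regularity criterion [Ko]. The description of invariants in §4 follows the usual argument for jet Lie algebras [RT].

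## 2. The variety $X$ and its regular points

For $\beta$ in the root lattice put $m(\beta)=-\langle\beta,\mu\rangle$, and let $m_i=m(\alpha_i)\ge0$.

Suppose a $G$-module $W$ has a weight $\nu_W$ of multiplicity one such that all its weights are $\ge\nu_W$. Let $D_W(\epsilon)$ act on the weight space $\nu$ by $\epsilon^{m(\nu-\nu_W)}$. Then $e_W=D_W(0)$ is a projector commuting with $L$.

From now on $W_i$ denotes the fundamental $Y$-module in the quantum case, and $V_i$ in the classical case. In either case $W_i$ is $V_i$ plus irreducible $G$-modules of smaller highest weight. Hence the characters of the $W_i$ freely generate $\mathcal O(G)^G$. Write $D_i,e_i$ for $D_{W_i},e_{W_i}$, and put
$$e=(e_i)_i,\qquad X=GeG\subset\prod_i\operatorname{End}W_i .$$

**The stabilizer of $e$ is $E$.** We have $N_-e=e=eN_+$, so $ae=eb$ for $(a,b)\in E$. Conversely, suppose $ae=eb$. Then $a$ preserves every $\operatorname{im}e_i$. The stabilizer of these subspaces contains $P_-$, and it does not contain the root subgroup of $\alpha_j$ when $m_j>0$. So $a\in P_-$, and dually $b\in P_+$. The group $L$ acts faithfully on $\bigoplus\operatorname{im}e_i$, because $H$ does. Hence $(a,b)\in E$.

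Thus $X=(G\times G)/E$ is smooth and irreducible of dimension $\dim G$. Since $E\cap(P_+\times N_-)$ is trivial, the map
$$N_+LN_-\to X,\qquad n_+ln_-\mapsto n_+l\,e\,n_-\tag{3}$$
is an open immersion.

Let $G$ act on $X$ by conjugation. Every point is conjugate to some $Ce$. The points $Ce$ and $C'e$ are conjugate exactly when $C,C'$ lie in one $E$-orbit, and the stabilizer of $Ce$ in $G$ is isomorphic to that of $C$ in $E$. Call $x\in X$ *regular* if its stabilizer has dimension $\ell$. Then $Ce$ is regular exactly when $C$ is $\mu$-regular.

Put $\chi_i(x)=\operatorname{tr}x_i$, and define $\nabla_i(x)\in\mathfrak g$ by $(\nabla_i(x),\eta)=\operatorname{tr}(\eta x_i)$. We have $T_xX=\mathfrak gx+x\mathfrak g$ and
$$d\chi_i(\eta x+x\eta')=(\nabla_i(x),\eta+\eta').$$
So the $d\chi_i$ are independent at $x$ exactly when the $\nabla_i(x)$ are. For $x=Ce$, this says that the functions $\psi_i(g)=\operatorname{tr}(ge_i)$ on $G$ have independent differentials at $C$.

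We need a supply of such points. Let $v_i$ be a lowest weight vector, $v_i^*$ the dual weight covector, and $\Delta_i(g)=\langle v_i^*,gv_i\rangle$. Let $G^{(j)}\cong SL_2$ be the subgroup attached to $\alpha_j$, and choose $\dot s_j\in G^{(j)}$ representing the simple reflection.

For $g_j\in G^{(j)}$ we have $\Delta_i(g_1\cdots g_\ell)=\Delta_i(g_i)$. This is a matrix entry of $g_i\in SL_2$, which has no critical points. So, for any numbering of the simple roots,
$$d\Delta_1,\dots,d\Delta_\ell\ \text{ are independent at every point of }G^{(1)}\cdots G^{(\ell)}.\tag{4}$$
If $\kappa$ is a regular dominant cocharacter, then $t^{\langle\omega_i,\kappa\rangle}\psi_i(gt^\kappa)\to\Delta_i(g)$ as $t\to0$. Consequently:
$$\text{for }g\in G^{(1)}\cdots G^{(\ell)}\text{ and generic }h\in H,\text{ the }d\psi_i\text{ are independent at }gh.\tag{5}$$

**Proposition 5.** *A point $x\in X$ is regular if and only if $d\chi_1,\dots,d\chi_\ell$ are independent at $x$. The irregular locus is closed of codimension at least $2$.*

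*Proof.* We use Steinberg's theorem [St]. An element of $G$ is regular exactly when the fundamental characters have independent differentials there, and the irregular elements have codimension at least $3$. The codimension statement holds in any connected reductive group.

Grade $\mathfrak g=\bigoplus\mathfrak g_k$ by $m$. Let $\mathsf a$ and $\mathsf b$ act on $\mathfrak g_k$ by $\epsilon^{\max(k,0)}$ and $\epsilon^{\max(-k,0)}$ respectively. They are transposes of each other, and $(\mathsf a\eta)D_i=D_i(\mathsf b\eta)$ for $\eta\in\mathfrak g$. For $(C,\epsilon)\in G\times\mathbb A^1$ put
$$M=\operatorname{Ad}(C)\,\mathsf a-\mathsf b .$$
At $\epsilon=0$ the map $\eta\mapsto(\mathsf a\eta,\mathsf b\eta)$ is a linear isomorphism $\mathfrak g\to\operatorname{Lie}E$. It identifies $\ker M$ with the Lie algebra of the stabilizer of $C$.

Define $\nabla_i$ by $(\nabla_i,\eta)=\operatorname{tr}(\eta CD_i)$, and set $\nabla_i'=\operatorname{Ad}(C)^{-1}\nabla_i$. The identity $(\mathsf a\eta)D_i=D_i(\mathsf b\eta)$ gives $\mathsf b\nabla'_i=\mathsf a\nabla_i$, that is, $M^t\nabla_i=0$.

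Put $\zeta_i=(\nabla_i)_{\ge0}+(\nabla_i')_{<0}$. Then $\mathsf b\zeta_i=\nabla_i$ and $\mathsf a\zeta_i=\nabla'_i$. So $M\zeta_i=0$, and the $\zeta_i$ are independent exactly when the $\nabla_i$ are.

Consider the following three tensors, which are regular on $G\times\mathbb A^1$:
$$\Lambda^{\dim G-\ell}M,\qquad \nabla_1\wedge\dots\wedge\nabla_\ell,\qquad \zeta_1\wedge\dots\wedge\zeta_\ell .$$
For $\epsilon\ne0$ choose $h\in H$ with $\alpha_j(h)=\epsilon^{m_j}$. Then $D_i$ is a nonzero multiple of $h$, and $M=(\operatorname{Ad}(Ch)-1)\mathsf b$. So each tensor vanishes exactly when $Ch$ is irregular. For $\epsilon=0$ and generic $C\in H$, all three are nonzero: the first because $Z_L(C)=H$, and the others by (5). Therefore none of them vanishes on a divisor.

At a generic point, the $\zeta_i$ form a basis of $\ker M$ and the $\nabla_i$ a basis of $\ker M^t$. Identifying complementary exterior powers, we get
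$$\Lambda^{\dim G-\ell}M=f\cdot(\nabla_1\wedge\dots\wedge\nabla_\ell)\otimes(\zeta_1\wedge\dots\wedge\zeta_\ell)$$
for a rational function $f$. It has no zeros or poles along divisors, so it is a unit. Setting $\epsilon=0$ proves the first assertion.

For the second, it suffices to show that the closed set of $\mu$-irregular elements contains no divisor of $G$. Inside $N_+LN_-$ this follows from Steinberg's theorem for $L$. Each divisor in the complement is the closure of some $B_+\dot s_jB_-$, and this contains a $\mu$-regular point $\dot s_jh$ by (5). ∎

For $x\in X$ let $J_x$ be the scheme of arcs $x(z)\in X[[z^{-1}]]$ with $x(\infty)=x$. If $p_1,\dots,p_{\dim G}$ are local coordinates centred at $x$, then $\mathcal O(J_x)$ is the polynomial ring in the coefficients $p_a^{(r)}$, $r\geq1$, of $p_a(x(z))$. We grade it by $\deg p_a^{(r)}=r$.

By (3), the Gauss factorization $g=g_+g_0g_-\in(U_+)_1H_1(U_-)_1$ gives a graded isomorphism
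$$G_1\xrightarrow{\ \sim\ }J_e,\qquad g\mapsto g_+\,e\,g_0\,g_- .\tag{6}$$

## 3. Lax matrices in all types

### The algebras and the quoted facts

We use the conventions of [GTW] with $\hbar=1$. The Yangian $Y$ has generators $x^\pm_{i,n}$ and commuting generators $\xi_{i,n}$, for $n\ge0$. Put $\xi_i(u)=1+\sum_n\xi_{i,n}u^{-n-1}$. Let $S$ be the linear shift $x^\pm_{i,n}\mapsto x^\pm_{i,n+1}$, and let $d_{ij}=(\alpha_i,\alpha_j)/2$.

Besides the relations involving only $x^+$ or only $x^-$, which present the subalgebras $Y^\pm$, the relations are
$$\xi_i(u)\cdot(u-S\mp d_{ij})x^\pm_{j,n}=(u-S\pm d_{ij})x^\pm_{j,n}\cdot\xi_i(u),\qquad [x^+_{i,n},x^-_{j,k}]=\delta_{ij}\xi_{i,n+k}.$$
Multiplication gives $Y=Y^-\otimes Y^0\otimes Y^+$, where $Y^0=\mathbb C[\xi_{i,n}]$. Let $F_\bullet$ be the PBW filtration in which the root vectors $x^\pm_{\beta,n}$ and the $\xi_{i,n}$ have degree $n+1$. It is the tensor product of its restrictions to the three factors.

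We use three known facts.

**(R1)** (Drinfeld; see [GTW, §§1–3].) The universal $R$-matrix $\mathcal R(u)=1+\Omega u^{-1}+\cdots$ satisfies the Yang–Baxter equation and
$$(\mathrm{sh}_u\otimes1)\Delta^{\rm op}(y)\,\mathcal R(u)=\mathcal R(u)\,(\mathrm{sh}_u\otimes1)\Delta(y),$$
$$(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23},\qquad(\mathrm{sh}_a\otimes1)\mathcal R(u)=\mathcal R(u+a).$$
Here $\mathrm{sh}_a$ is the shift automorphism. Elements of $\mathfrak g$ are primitive and shift-invariant. The element $t_i=\xi_{i,1}-\frac12\xi_{i,0}^2$ satisfies $\mathrm{sh}_ut_i=t_i+u\xi_{i,0}$ and
$$[t_i,x^\pm_{i,n}]=\pm(\alpha_i,\alpha_i)x^\pm_{i,n+1},\qquad \Delta t_i=t_i\otimes1+1\otimes t_i-\sum_{\beta>0}(\beta,\alpha_i)\,x^-_{\beta,0}\otimes x^+_{\beta,0}.$$

**(R2)** [GTW] We have $\mathcal R=\mathcal R^+\mathcal R^0\mathcal R^-$, where $\mathcal R^\pm=\sum_{\beta\ge0}\mathcal R^\pm_\beta$ with $\mathcal R^\pm_\beta\in(Y^\pm_{\pm\beta}\otimes Y^\mp_{\mp\beta})[[u^{-1}]]$ and $\mathcal R^\pm_0=1$. The series $\log\mathcal R^0$ is bilinear in the coefficients of the $\log\xi_i(v)$.

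**(R3)** [IR, §2] There is a graded isomorphism $\operatorname{gr}Y\cong\mathcal O(G_1)$ with the following property. The $u^{-r}$ coefficient of $(\rho_{W_i}\otimes1)\mathcal R(u)$ has entries in $F_r$, and its symbol is the $u^{-r}$ coefficient of $\rho_{W_i}(g(u))$. (The matrix used in [IR] is the inverse of ours, so we compose their isomorphism with inversion on $G_1$.)

Define a $\mathbb C[\epsilon]$-algebra $\mathcal Y$ by the same presentation as $Y$, except that
$$[x^+_{i,n},x^-_{j,k}]=\delta_{ij}\cdot\big(\text{coefficient of }u^{-n-k-1}\text{ in }(\epsilon+u^{-1})^{m_i}\xi_i(u)\big).$$
By the definition of the shifted Yangian, $\mathcal Y/\epsilon\mathcal Y=Y_\mu$, with Cartan currents $u^{-m_i}\xi_i(u)$. The relations show that
$$\iota:\quad x^+_{i,n}\mapsto x^+_{i,n},\qquad x^-_{i,n}\mapsto\epsilon^{-m_i}x^-_{i,n},\qquad \xi_i(u)\mapsto\big(1+(\epsilon u)^{-1}\big)^{m_i}\xi_i(u)$$
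is an isomorphism $Y[\epsilon^{\pm1}]\to\mathcal Y[\epsilon^{-1}]$.

The multiplication map $(Y^-\otimes Y^0\otimes Y^+)[\epsilon]\to\mathcal Y$ is surjective by the relations. It is injective because, by $\iota$, it is so after inverting $\epsilon$. Give $\mathcal Y$ and $Y_\mu$ the tensor product filtration, with $\deg\epsilon=0$. On each factor $\iota$ is a filtered automorphism. So these are algebra filtrations with commutative associated graded, and
$$\operatorname{gr}Y_\mu=\operatorname{gr}Y^-\otimes\operatorname{gr}Y^0\otimes\operatorname{gr}Y^+=\operatorname{gr}Y=\mathcal O(G_1)$$
as graded algebras. The Poisson bracket depends on $\mu$.

### The construction

Let $(W,\rho)$ be an irreducible finite-dimensional $Y$-module with lowest weight vector $v$, so that $W=Y^+v$. Let $\varphi$ be the character of $Y^0$ given by $\xi_i(u)\mapsto(1+(\epsilon u)^{-1})^{m_i}$. Put $\Phi=(\rho\otimes\varphi)\mathcal R^0(u)$, and define the scalar series $f_W$ by $\Phi v=f_Wv$. Set
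$$Z_W(u,\epsilon)=f_W^{-1}D_W(\epsilon)\,\Phi=D_W(\epsilon)+O(u^{-1}).$$

**Lemma 6.** *We have $Z_Wv=v$ and*
$$Z_W\,\rho(x^+_{i,n})=\rho\big((\epsilon+(u+S)^{-1})^{m_i}x^+_{i,n}\big)\,Z_W .\tag{7}$$
*Hence the coefficients of $Z_W$ are polynomial in $\epsilon$.*

*Proof.* Let $\mathcal J\subset Y$ be the left ideal generated by all $x^+_{j,n}$. Then $\mathcal JY^0\subset\mathcal J$ and $Y=Y^-Y^0\oplus\mathcal J$. Modulo $Y\otimes\mathcal J$ we have $\mathcal R\equiv\mathcal R^+\mathcal R^0$.

Reducing the intertwining identity for $t_i$ modulo $Y\otimes\mathcal J$ gives
$$\big[(t_i+u\xi_{i,0})\otimes1+1\otimes t_i,\ \mathcal R^+\big]=\sum_{\beta>0}(\beta,\alpha_i)(x^+_{\beta,0}\otimes x^-_{\beta,0})\,\mathcal R^+ .$$
Its $\alpha_i$-component reads $(u+S\otimes1-1\otimes S)\mathcal R^+_{\alpha_i}=x^+_{i,0}\otimes x^-_{i,0}$. Therefore
$$\mathcal R^+_{\alpha_i}=\sum_{k\ge0}(u+S)^{-k-1}x^+_{i,0}\otimes x^-_{i,k}.$$

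Now reduce the intertwining identity for $x^+_{i,0}$ in the same way, and take the part of weight zero in the second factor. This gives
$$\mathcal R^0\,(x^+_{i,n}\otimes1)=\Big(x^+_{i,n}\otimes1+\sum_{k\ge0}(u+S)^{-k-1}x^+_{i,n}\otimes\xi_{i,k}\Big)\mathcal R^0$$
for $n=0$. Applying $\operatorname{ad}(t_i\otimes1)$ repeatedly gives it for all $n$.

Apply $\rho\otimes\varphi$ and use $D_W\rho(x^+_{i,n})=\epsilon^{m_i}\rho(x^+_{i,n})D_W$ to get (7). The equality $Z_Wv=v$ holds by definition. Polynomiality follows because $W=Y^+v$. ∎

Put $T_W^{\pm}=(\rho\otimes1)\mathcal R^\pm$ and $T_W^0=(\rho\otimes1)\mathcal R^0$. Their entries lie in $Y^\mp$ and $Y^0$, which we regard as subalgebras of $\mathcal Y$. Define
$$\mathsf T_W(u,\epsilon)=T^+_W(u)\,Z_W(u,\epsilon)\,T^0_W(u)\,T^-_W(u),\qquad \mathsf T_W(u)=\mathsf T_W(u,\epsilon)\bmod\epsilon .\tag{8}$$

By (R2), $\iota$ sends $T_W^+$, $T_W^0$, $T_W^-$ to $D_W^{-1}T_W^+D_W$, $\Phi T_W^0$, $T_W^-$ respectively. Hence
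$$\mathsf T_W(u,\epsilon)=f_W^{-1}D_W\,(\rho\otimes\iota)\mathcal R(u).\tag{9}$$

*Proof of Theorem 1.* Let $R=(\rho_W\otimes\rho_{W'})\mathcal R(u-v)$, expanded in $u^{-1}$. It commutes with the diagonal action of $G$, hence with $D_W\otimes D_{W'}$. The Yang–Baxter equation and (9) give
$$R\;\mathsf T_W(u)_1\,\mathsf T_{W'}(v)_2=\mathsf T_{W'}(v)_2\,\mathsf T_W(u)_1\;R\tag{10}$$
over $\mathcal Y[\epsilon^{-1}]$. Since $\mathcal Y$ is free over $\mathbb C[\epsilon]$, (10) holds over $\mathcal Y$, and so over $Y_\mu$.

Multiply (10) on the left by $(C\otimes C)R^{-1}$ and take the trace. This shows that the two transfer matrices commute. Generation follows from the next proposition, because the matrix entries of arcs generate $\mathcal O(J_e)$. ∎

In the quantum case write $\mathsf T_i=\mathsf T_{W_i}$. In the classical case write $\mathsf T_i(u)=u^{\langle\omega_i,\mu\rangle}\rho_{V_i}(g(u))$.

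**Proposition 7.** *In both cases $\mathsf A$ has an exhaustive filtration $\mathbb C=F_0\subset F_1\subset\cdots$ by finite-dimensional subspaces, for which the bracket has degree $-1$ and $\operatorname{gr}\mathsf A\cong\mathcal O(J_e)$. The $u^{-r}$ coefficient of $\mathsf T_i(u)$ has entries in $F_r$, and its symbol is the corresponding coefficient of the arc $x_i(u)$. The induced Poisson bracket is given by*
$$(u-v)\{x(u)_1,x(v)_2\}=[x(u)_1x(v)_2,\Omega].\tag{11}$$

*Proof.* The block Gauss factors of a matrix $1+O(u^{-1})$ are unique. Their $u^{-r}$ coefficients are noncommutative polynomials of total weight $r$ in the coefficients of the matrix. By (R2) and (R3), $T^+_{W_i},T^0_{W_i},T^-_{W_i}$ therefore have symbols $g_+,g_0,g_-$. The numerical series $Z_{W_i}(u,0)=e_i+O(u^{-1})$ has symbol $e_i$. So $\mathsf T_i$ has symbol $g_+e_ig_0g_-$, and we apply (6). Formula (11) is the leading part of (10).

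In the classical case, identify $G_1$ with $\mathcal W_\mu$ by $g\mapsto g_+z^\mu g_0g_-$, and filter by the degree on $\mathcal O(G_1)$. Then $\mathsf T_i(u)=g_+D_i(u^{-1})g_0g_-$ has the same symbol as before. The $\mathsf T_i$ satisfy (11) by [KR, §2]. Since the symbols of their coefficients generate $\operatorname{gr}\mathsf A$, the bracket has degree $-1$ and (11) passes to $\operatorname{gr}\mathsf A$. ∎

## 4. The regular case

Fix $C\in G$. Put $x_0=Ce$, and identify $J_e$ with $J_{x_0}$ by $x\mapsto y=Cx$. Write $A=\operatorname{gr}\mathsf A=\mathcal O(J_{x_0})$. Formula (11) holds for $y$, since $C\otimes C$ commutes with $\Omega$.

The class of $\tau_i^{(r)}$ in $F_r/F_{r-1}$ is $\sigma_i^{(r)}$, where
$$\chi_i(y(z))=\sum_r\sigma_i^{(r)}z^{-r}.$$
The group $G_1$ acts on $J_{x_0}$ by conjugation. On each finite jet it acts through a connected algebraic group. So $A^{G_1}$ is also the ring of invariants of the Lie algebra $z^{-1}\mathfrak g[[z^{-1}]]$.

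**Proposition 8.** *For every $C\in G$, every $i$ and every $r_0\geq 1$, the Poisson centralizer of $\{\sigma_i^{(r)}:r\ge r_0\}$ in $A$ is $A^{G_1}$.*

*Proof.* Write $\nabla(z)=\nabla_i(y(z))=\sum_k\nabla^{(k)}z^{-k}$. Taking the trace over $W_i$ in the first factor of (11) gives
$$(u-v)\{\chi_i(y(u)),y(v)\}=[y(v),\nabla(u)].$$
Setting $u=v$ shows that $[y(v),\nabla(v)]=0$. Subtract this and divide by $u-v$ to get
$$\{\sigma_i^{(r)},y(z)\}=\Big[\sum_{s\ge1}\nabla^{(r+s-1)}z^{-s},\ y(z)\Big].\tag{12}$$
So $A^{G_1}$ commutes with all $\sigma_i^{(r)}$.

Conversely, let $f$ commute with $\sigma_i^{(r)}$ for all $r\ge r_0$. Choose $N\ge r_0$ such that $f$ depends only on $y\bmod z^{-N-1}$. At an arc $y$, define $\gamma_s\in\mathfrak g$ by
$$(\gamma_s,\eta)=df_y\big([\eta z^{-s},y]\big),$$
and put $\gamma(z)=\sum_{s\geq1}\gamma_sz^{s-1}$. This polynomial has degree less than $N$ and depends only on $y\bmod z^{-N-1}$.

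By (12), $\{\sigma_i^{(r)},f\}(y)$ is the coefficient of $z^{-r}$ in $(\gamma(z),\nabla(z))$. These coefficients therefore vanish for $r\ge r_0$.

Conjugate $y$ by $k\in G_1$ with $k\equiv1\bmod z^{-2N}$. This leaves $\gamma$ unchanged and replaces $\nabla$ by $\operatorname{Ad}_k\nabla$. The series $(\gamma,\operatorname{Ad}_k\nabla-\nabla)$ lies in $z^{-N-1}\mathbb C[[z^{-1}]]$ and has no terms $z^{-r}$ with $r\ge r_0$. So it is zero.

Take $k=\prod_{j=1}^p\exp(t_jz^{-2N}\eta_j)$ and differentiate once in each $t_j$ at $0$. We obtain
$$(\gamma,\ \operatorname{ad}\eta_1\cdots\operatorname{ad}\eta_p\,\nabla)=0\qquad(p\ge1,\ \eta_j\in\mathfrak g).$$
If $\nabla\ne0$, the second arguments span a nonzero ideal of the simple Lie algebra $\mathfrak g((z^{-1}))$ over the field $\mathbb C((z^{-1}))$. Hence $\gamma=0$.

By (5), $\nabla_i$ is not identically zero on the irreducible variety $X$. So its Taylor series at $x_0$ is nonzero, and $\nabla\neq0$ on a dense set of arcs. Thus $\gamma$ vanishes identically, and $f\in A^{G_1}$. ∎

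**Proof that (a) implies (b), (c), (d) and freeness.** Let $x_0$ be regular. By Proposition 5, the functions $\chi_i-\chi_i(x_0)$ extend to a local coordinate system at $x_0$. So the $\sigma_i^{(r)}$, $r\ge1$, are part of a set of free homogeneous generators of $A$. This proves (b). Lifts of the monomials in the remaining generators form a basis of $\mathsf A$ over $\mathsf B$.

Let $s$ be a formal section of $\chi=(\chi_i):X\to\mathbb A^\ell$ through $x_0$. Comparing dimensions gives $[\mathfrak g,x_0]=\ker d\chi$. So the map $(g,c)\mapsto gs(c)g^{-1}$ has surjective differential at $(1,\chi(x_0))$, and arcs through $x_0$ lift along it. Thus every $y\in J_{x_0}$ is $G_1$-conjugate to $s(\chi(y))$.

An invariant $f$ therefore satisfies $f(y)=f(s(\chi(y)))$, which is a polynomial in the $\sigma_j^{(r)}$. Hence $A^{G_1}=\mathbb C[\sigma_j^{(r)}]$.

Suppose $a\in\mathsf A$ commutes with $\tau_i^{(r)}$ for all $r\ge r_0$. By Proposition 8, its symbol is a polynomial in the $\sigma_j^{(r)}$. Subtracting the same polynomial in the $\tau_j^{(r)}$ lowers the degree of $a$ and preserves the commutation property. Induction gives $a\in\mathsf B$. This proves (d), and (d) implies (c). ∎

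In particular, for $\mu$-regular $C$ we have $\operatorname{gr}B_\mu(C)=A^{G_1}=\operatorname{gr}\overline B_\mu(C)$, with Poincaré series $\prod_{r\ge1}(1-q^r)^{-\ell}$.

## 5. The irregular case

Suppose that $C$ is not $\mu$-regular. By Proposition 5, the $\sigma_i^{(1)}$ are linearly dependent. Since $F_0=\mathbb C$,
$$\text{a nontrivial linear combination of }\tau_1^{(1)},\dots,\tau_\ell^{(1)}\text{ is a scalar.}\tag{13}$$
So (b) fails. To finish Theorem 2 we must show that (c) fails. This needs more work, because $\operatorname{gr}\mathsf B$ might be larger than $\mathbb C[\sigma_i^{(r)}]$.

**Lemma 9.** *There is an $N\geq1$ such that, for every $i$ and every $r>N$, there is a derivation $\partial_{i,r}:A^{G_1}\to A$, homogeneous of degree $-r$, with $\partial_{i,r}\sigma_j^{(s)}=\delta_{ij}\delta_{rs}$.*

*Proof.* Evaluation on the universal arc embeds $\mathbb C(X)$ in $\operatorname{Frac}(A)((z^{-1}))$. The coefficient of $z^{-s}$ in the image of any function is homogeneous of degree $s$.

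For a rational vector field $\nu$ on $X$ and sufficiently large $r$, define a derivation $\nu_{(r)}:A\to\operatorname{Frac}A$ of degree $-r$ by
$$\nu_{(r)}\big(p(y(z))\big)=z^{-r}(\nu p)(y(z)).$$
We impose this for the local coordinates $p=p_a$. By the chain rule it then holds for all $p\in\mathcal O_{X,x_0}$.

Suppose that $\nu$ kills all $\chi_j$. By Proposition 5, $\nu(x)=[\zeta(x),x]$ for a rational map $\zeta:X\dashrightarrow\mathfrak g$. For large $r$, the series $z^{-r}\zeta(y(z))$ contains only negative powers of $z$. So $\nu_{(r)}$ kills $A^{G_1}$.

Let $\mathcal I\subset\mathcal O_{X,x_0}$ be generated by the $\ell\times\ell$ minors of the Jacobian of $\chi$. Its zero locus has codimension at least $2$, and so does the tangent cone of that locus. Hence there are $\Theta,\Theta'\in\mathcal I$ with coprime initial forms $\theta,\theta'$. We view these forms as polynomials in the $p_a^{(1)}$. They are then the leading coefficients of $\Theta(y(z))$ and $\Theta'(y(z))$.

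By Cramer's rule there are vector fields $\nu_i,\nu_i'$, regular at $x_0$, with $\nu_i\chi_j=\delta_{ij}\Theta$ and $\nu_i'\chi_j=\delta_{ij}\Theta'$. For large $r$, the derivations $(\nu_i/\Theta)_{(r)}$ and $(\nu_i'/\Theta')_{(r)}$ take values in $A[\theta^{-1}]$ and $A[\theta'^{-1}]$ respectively.

They agree on $A^{G_1}$, because $\nu_i/\Theta-\nu_i'/\Theta'$ kills all $\chi_j$. Their common restriction takes values in $A[\theta^{-1}]\cap A[\theta'^{-1}]=A$. It is the required $\partial_{i,r}$. ∎

Assume that $\mathsf B$ is maximal commutative. We derive incompatible bounds for the Hilbert series $\mathsf h(q)$ of $\operatorname{gr}\mathsf B$, for real $0<q<1$.

**Lower bound.** For $C'\in G$, consider the centralizer in $F_n$ of the Bethe subalgebra attached to $C'$. It is the joint kernel of linear maps that depend polynomially on $C'$. So its dimension is upper semicontinuous in $C'$. For the dense set of $\mu$-regular $C'$ it was computed in §4. For $C'=C$ it equals $\mathsf B\cap F_n$ by assumption. Summing over $n$ with weights $(1-q)q^n$ gives
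$$\mathsf h(q)\ge\prod_{r\ge1}(1-q^r)^{-\ell}.\tag{14}$$

**Upper bound.** Take $N$ as in Lemma 9. By that lemma the $\sigma_i^{(r)}$ with $r>N$ are algebraically independent. Let $\Sigma_N\subset\operatorname{gr}\mathsf B$ be the ring they generate.

Suppose that homogeneous $f_1,\dots,f_k\in\operatorname{gr}\mathsf B$ are algebraically independent over $\Sigma_N$. For large $M$ they lift to $\mathsf B_M=\mathbb C[\tau_i^{(r)}:r\le M]$. These lifts and the $\tau_i^{(r)}$ with $N<r\le M$ are algebraically independent, because their symbols are. By (13), $\mathsf B_M$ is generated by $\ell M-1$ elements. Hence $k\le\ell N-1$.

Choose such a family with $k$ maximal. Increase $N$ until $\deg f_j\le N$ for all $j$, adding to the family each $\sigma_i^{(r)}$ removed from $\Sigma_N$. We still have $k\le\ell N-1$, and $\operatorname{gr}\mathsf B$ is algebraic over $Q_0=\Sigma_N[f_1,\dots,f_k]$.

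Let $Q\supset\operatorname{gr}\mathsf B$ be the graded ring of all elements of $A$ algebraic over $Q_0$. By Proposition 8, $Q_0\subset A^{G_1}$. A derivation that kills $Q_0$ kills $Q$, so $Q\subset A^{G_1}$.

For $r>N$, the derivations $\partial_{i,r}$ kill the $f_j$ for degree reasons. So they preserve $Q_0$ and commute on it. Differentiating minimal polynomials shows that they preserve $Q$ and commute on $Q$. They are locally nilpotent, and each element is killed by all but finitely many of them. Taylor's formula therefore gives
$$Q=Q'\otimes\Sigma_N,$$
where $Q'$ is their joint kernel. This is a graded ring algebraic over $\mathbb C[f_1,\dots,f_k]$.

The $f_j$ involve finitely many of the free generators of $A$. The polynomial ring in these generators is algebraically closed in $A$, so it contains $Q'$. In the corresponding affine space, use the Jacobian criterion to choose an affine $k$-plane on which the $f_j$ stay algebraically independent.

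Restriction to this plane is injective on $Q'$, since every nonzero element of $Q'$ divides a nonzero element of $\mathbb C[f_1,\dots,f_k]$. Elements of degree at most $n$ restrict to polynomials of degree at most $n$. Thus $\dim Q'_{\le n}\le\binom{n+k}{k}$, and
$$\mathsf h(q)\le(1-q)^{-k}\prod_{r>N}(1-q^r)^{-\ell}.\tag{15}$$

Together, (14) and (15) give $\prod_{r\le N}(1-q^r)^{-\ell}\le(1-q)^{-k}$. This fails as $q\to1$, because $k<\ell N$. Theorem 2 is proved. ∎

## 6. The conjecture for $\mathfrak{gl}_n$

In the conventions of [KR, §4], $Y_\mu(\mathfrak{gl}_n)$ is generated by a matrix $\mathbf T(u)$ subject to two conditions.

* It satisfies the RTT relation with $R$-matrix $u+\mathsf P$, where $\mathsf P$ is the flip.
* It factors as upper unitriangular times diagonal times lower unitriangular. The outer factors are $1+O(u^{-1})$, and the diagonal entries are $u^{d_j}(1+O(u^{-1}))$.

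Ordered monomials in the nonconstant coefficients of the three factors form a basis [FPT; KR, §4]. The Bethe generators are the nonleading coefficients of
$$\boldsymbol\tau_k(u)=\operatorname{tr}\big(A_kC_1\cdots C_k\,\mathbf T_1(u)\cdots\mathbf T_k(u-k+1)\big),\qquad 1\le k\le n,$$
where $A_k$ is the antisymmetrizer. Here the leading power is $u^{d_{n-k+1}+\dots+d_n}$.

**Comparison with our construction.** Let $\mathfrak g=\mathfrak{sl}_n$ with the trace form, and $V=\mathbb C^n$. The $R$-matrix on $V\otimes V$ is a scalar multiple of $u+\mathsf P$. By (7), $Z_V(u,0)$ is diagonal with entries $u^{d_j-d_n}(1+O(u^{-1}))$.

Let $c(u)=1+\sum_{r\geq1} c^{(r)}u^{-r}$ have free central coefficients, with $\deg c^{(r)}=r$. Then $\mathbf T(u)\mapsto u^{d_n}c(u)\mathsf T_V(u)$ defines a homomorphism
$$Y_\mu(\mathfrak{gl}_n)\to\mathbb C[c^{(r)}]\otimes Y_\mu(\mathfrak{sl}_n).$$
The images of the PBW generators have as symbols the coefficients of the entries of $g_+$, $cg_0$ and $g_-$. These freely generate the associated graded algebra of the target. So the map is an isomorphism.

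By the standard fusion procedure, $W=\Lambda^kV$ is a submodule of $V(0)\otimes V(-1)\otimes\dots\otimes V(1-k)$, where $V(a)=\mathrm{sh}_a^*V$. It is fundamental for $k<n$ and trivial for $k=n$. By (R1) and (9),
$$\mathsf T_V(u,\epsilon)_1\cdots\mathsf T_V(u-k+1,\epsilon)_k\big|_W=s_k(u,\epsilon)\,\mathsf T_W(u,\epsilon)$$
for a scalar series $s_k$.

To find $s_k$, compare the lowest diagonal entries modulo the left ideal generated by the $x^+_{i,r}$. On the left we have the quantum minor with rows $n-k+1,\dots,n$, in this order. Entries of $\mathsf T_V$ below the diagonal lie in the ideal. Reading each monomial from the right, we see that only the diagonal monomial survives. Both sides then lie in $Y^0$, and setting $\xi_i(u)=1$ gives
$$s_k(u,\epsilon)=\prod_{j=1}^kZ_V(u-j+1,\epsilon)_{n-k+j,\,n-k+j}.$$

Rescale $C$ so that $C\in SL_n$. Setting $\epsilon=0$, we obtain
$$\boldsymbol\tau_k(u)=u^{d_{n-k+1}+\dots+d_n}\,\pi_k(u)\;c(u)\cdots c(u-k+1)\,\operatorname{tr}_W(C\mathsf T_W(u)),$$
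with $\pi_k\in1+u^{-1}\mathbb C[[u^{-1}]]$. So an invertible triangular substitution relates the generators in (A) to the $c^{(r)}$ and our $\tau_i^{(r)}$. The Bethe subalgebra of $Y_\mu(\mathfrak{gl}_n)$ is $\mathbb C[c^{(r)}]\otimes B_\mu(C)$.

**Proof of Corollary 3.** By this comparison, (A) and (B) are conditions (b) and (c) of Theorem 2. Proposition 5 gives the stated criterion, since the $\psi_k$ are homogeneous and $\psi_n=\det$. Part 1 follows, as does part 2 for central $\mu$.

If $n=2$ and $d_1<d_2$, then $\psi_1=C_{22}$ and $\psi_2=\det C$. Their differentials are independent everywhere on $GL_2$. This completes part 2.

For part 3, suppose first that $d_1<\dots<d_n$. Take
$$C=\operatorname{diag}(c_1,\dots,c_{n-3})\oplus\begin{pmatrix}0&0&1\\0&2&0\\1&0&0\end{pmatrix}$$
with generic $c_j$. It has distinct eigenvalues, but $d\psi_2=2\,d\psi_1$ at $C$.

Otherwise there are distinct indices $p,q,s$ with $d_p=d_q\ne d_s$. Let $l$ be diagonal, with entry $1$ at $p,q,s$ and generic entries elsewhere. With $E_{ab}$ the matrix units, put
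$$C=\begin{cases}(1+E_{ps})\,l\,(1+E_{sq})&\text{if }d_p<d_s,\\ (1+E_{sp})\,l\,(1+E_{qs})&\text{if }d_p>d_s.\end{cases}$$
Then $C$ has a single Jordan block of size $3$ for the eigenvalue $1$, and its other eigenvalues are simple. So it is regular in $GL_n$. But $C\in N_+lN_-$ and $l$ is not regular in $L$, so $C$ is not $\mu$-regular. ∎

## 7. Complete integrability

We prove Theorem 4. On the slice, $\rho_{V_i}(g)\in z^{-\langle\omega_i,\lambda\rangle}\operatorname{End}V_i[z]$. Hence $\tau_i^{(r)}=0$ for $r>n_i$. We may assume $\lambda\ne\mu$. Then $\lambda-\mu$ is a nonzero dominant coweight, so all $n_i\ge1$.

**Step 1: a normal form for $C$.** For $(a,b)\in E$ we have $az^\mu b^{-1}\in G_1z^\mu G_1$. So $g\mapsto agb^{-1}$ preserves the slice, and we may replace $C$ by any element of its $E$-orbit.

The variety $X$ is a fibre of the nondegenerate locus of the Vinberg monoid over its abelianization. By Bouthier and Chi ([Bo]; [Ch, §1.3]), the regular locus of that monoid is covered by the conjugates of the extended Steinberg sections attached to Coxeter elements. For $X$ and the Borel subgroup $B_-$, this says that every regular point is conjugate to $C'e$, where
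$$C'=\mathsf y_1(c_1)\dot s_1\cdots\mathsf y_\ell(c_\ell)\dot s_\ell$$
for some numbering of the simple roots and some $c_j\in\mathbb C$. Here $\mathsf y_j$ is the root subgroup of $-\alpha_j$. So we may assume $C=C'$. Put $\dot w=\dot s_1\cdots\dot s_\ell$.

**Step 2: degeneration.** The Coxeter element $w$ fixes no nonzero coweight. So there is a cocharacter $\vartheta$ for which $\kappa=w^{-1}\vartheta-\vartheta$ is regular dominant. Using $s_1\cdots s_{j-1}\alpha_j=\omega_j-w\omega_j$, we compute
$$C_t:=t^\vartheta Ct^{-\vartheta}=\Big(\prod_{j=1}^\ell\mathsf y_j(t^{\langle\omega_j,\kappa\rangle}c_j)\,\dot s_j\Big)t^\kappa .$$
Hence $t^{\langle\omega_i,\kappa\rangle}\operatorname{tr}_{V_i}(C_tg)\to\Delta_i(g\dot w)$ as $t\to0$.

An algebraic relation for $C$ gives a relation of the same degree for every $C_t$. Taking a limit in the projective space of such relations gives one for the limiting functions. It therefore suffices to prove that the coefficients of $1,z,\dots,z^{n_i-1}$ in the polynomials
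$$z^{\langle\omega_i,\lambda\rangle}\Delta_i(g(z)\dot w),\qquad 1\le i\le\ell,\tag{16}$$
are algebraically independent on the slice.

**Step 3: based maps.** Let $\mathcal F=B_+\backslash G$. Let $\mathcal M$ be the space of maps $\phi:\mathbb P^1\to\mathcal F$ of multidegree $(n_i)$ with $\phi(\infty)=B_+\dot w$. It is smooth, since the tangent bundle of $\mathcal F$ is globally generated.

Each $\phi\in\mathcal M$ lifts uniquely to a map $\mathbb A^1\to U_+\backslash G\subset\bigoplus V_i^*$ with polynomial components
$$\phi_i(z)=z^{n_i}\,v_i^*\dot w+\text{lower terms}.$$
Since $U_+$-torsors on $\mathbb A^1$ are trivial, there is $\tilde\phi\in G[z]$ with $v_i^*\tilde\phi=\phi_i$.

The element $g=z^\lambda\tilde\phi\,\dot w^{-1}$ satisfies $v_i^*z^{-\mu}g=v_i^*+O(z^{-1})$ for all $i$. So $g\in U_+((z^{-1}))\,z^\mu H_1(U_-)_1$. We have $U_+((z^{-1}))=U_+[z]\,(U_+)_1$. After multiplying on the left by an element of $U_+[z]$, we may therefore assume that $g$ lies in the slice. At this point the polynomials (16) equal $\langle\phi_i(z),v_i\rangle$.

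It now suffices to find one point of $\mathcal M$ at which the map
$$\Psi:\mathcal M\to\bigoplus_i\mathbb C[z]_{<n_i},\qquad\phi\mapsto\big(\langle\phi_i(z),v_i\rangle\big)_i$$
has surjective differential.

**Step 4: choice of $\phi$.** Let $\mathcal U\subset\mathcal F$ be the open set over which the $d\Delta_i$ are independent. Consider the lines
$$\Lambda_j=\{B_+g_j\dot s_{j+1}\cdots\dot s_\ell: g_j\in G^{(j)}\},\qquad 1\le j\le\ell .$$
They form a chain from $B_+\dot w$ to the point $B_+$ of the open $U_-$-orbit. The line $\Lambda_j$ has multidegree $(\delta_{ij})_i$, and it lies in $\mathcal U$ by (4).

Take a degree $n_j$ cover of each $\Lambda_j$ by $\mathbb P^1$, and glue these covers into a chain. This is a genus zero stable map of multidegree $(n_i)$, with a marked point mapping to $B_+\dot w$.

Since $\mathcal F$ is homogeneous, maps with irreducible source are dense among stable maps [FuP]. Take a nearby such map, and translate it by an element of $G$ close to $1$ to restore the image of the marked point. We get $\phi\in\mathcal M$ whose image lies in $\mathcal U$ and meets the open $U_-$-orbit.

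**Step 5: the differential.** Let $\mathcal E$ be the vector bundle on $\mathcal F$ obtained by dividing the tangent bundle of $U_+\backslash G$ by $H$. It is an extension of $T\mathcal F$ by a trivial bundle. Since $\mathcal O(-1)$ has no cohomology,
$$T_\phi\mathcal M=H^0(\mathbb P^1,\phi^*\mathcal E(-\infty)).$$
Because $\phi$ lands in $\mathcal U$, the $d\Delta_i$ give an exact sequence
$$0\to\mathcal N\to\phi^*\mathcal E\to\bigoplus_i\mathcal O(n_i)\to0 .$$
The differential $d\Psi$ is obtained from the surjection by twisting by $\mathcal O(-\infty)$ and taking sections.

The $\Delta_i$ are invariant under right multiplication by $U_-$. So $\operatorname{Lie}U_-$ gives global sections of $\mathcal N$. Over the open orbit they span $\mathcal N$, whose rank is $\dim U_-$. A bundle on $\mathbb P^1$ that is generically generated by global sections has no summand of negative degree. Hence $H^1(\mathcal N(-\infty))=0$, and $d\Psi$ is surjective. ∎
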